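# Keeping the Sender Busy: Bayesian Persuasion with Secret Experiments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a dynamic persuasion game in which the sender experiments in secret, shows only the results she likes, and may know the state from the start. Evidence takes time to produce, the receiver can leave at any moment, and neither player commits to anything. The sender can search for a proof of the state, which the receiver must believe. Suppose that some action is worst for the sender in every state, and that the capacity absorbed by weak evidence is quadratic in its strength, as it is for Shannon information. Then, with any finite numbers of states and actions, the limit equilibrium outcomes as frictions vanish are exactly the outcomes feasible under full commitment. In particular, the sender can approach her Kamenica–Gentzkow payoff. Neither hypothesis can be dropped.

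## 1 Introduction

Evidence persuades only if the listener can tell how it was selected. Kamenica and Gentzkow (2011, henceforth KG) settle this by assumption. Their sender designs her experiment in public, its result reaches the receiver whatever it says, and she knows no more than he does when she designs it.

Few persuaders fit this description. A founder courting an investor runs tests that he never hears about and brings the flattering results to their meetings. She may have known all along whether her product works. The investor has one advantage: tests take time, and he sees how much she brings to each meeting.

Che, Kim and Mierendorff (2023, henceforth CKM) show that persuasion can survive when information takes time. In their model with two states and two actions, the sender generates Poisson signals under a flow constraint and the receiver may stop listening. The KG payoff can be approximated in equilibrium, although the sender cannot commit to future experiments. Her experiments and results are public, however, so she still commits one instant at a time. CKM name unobservable experiments as an open direction, and they leave larger state spaces unresolved.

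In this paper we remove the remaining commitment. The sender divides a fixed capacity among Poisson sources of evidence, in secret. She can hide evidence or save it for later, but cannot forge it. She may be privately informed. States and actions are arbitrary finite sets, and her payoff may depend on both.

**Can secret experiments persuade?** The main obstacle is that a sender will prove the state whenever the truth earns her more than the planned message. Earlier results that recover the commitment payoff from private evidence avoid this obstacle. They let the receiver disbelieve proofs, or assume that proofs do not tempt the sender, or let an uninformed sender certify that she ran no other experiment.

Theorem 1 needs none of these. It assumes that some action, such as rejection, is worst for the sender in every state, and that capacity is locally quadratic. It shows that every outcome feasible under commitment, and no other, is a limit of equilibrium outcomes, whatever the sender knows initially.

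Theorem 2 shows that both hypotheses matter. Without a worst action, an informed sender may be unable to persuade at all. Under CKM's capacity constraint, which is linear, the conclusion holds in their two-action problem but fails once a third action is added.

**Persuasion dynamics.** The receiver keeps the sender too busy to cheat. He asks for a steady supply of very weak evidence, which she can deliver only by using her whole capacity. If the supply stops, he leaves before she has had time to find a proof.

This disciplines what she produces, but not what she shows. We handle disclosure with *tickets*. For each action other than the worst, the sender's surplus evidence may or may not be enough to claim that action. She learns the state along the way and claims her favorite among the actions available to her. We calibrate the ticket probabilities so that this selfish choice produces the desired outcome.

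**Related literature.** The closest papers are Arieli and Stewart (2025) and Dai, Fudenberg and Pei (2026). In both, a sender who is uninformed about the state runs a privately known number of secret experiments before a single disclosure.

Arieli and Stewart obtain the KG payoff when the receiver has a punishing action, in equilibria that allow him to disbelieve conclusive evidence. When he must believe it, they need a further condition. With state-independent preferences, this is the *credibility* condition of Dai, Fudenberg and Pei: revealing the state must never beat the KG message. The latter authors show that, in monotone problems, credibility is necessary for attaining the KG payoff under every distribution of the number of experiments. Titova and Zhang (2025) and Ali, Kleiner and Zhang (2024) obtain commitment outcomes for an informed sender, again when she does not gain by proving the state. Felgenhauer and Loerke (2017), Herresthal (2022) and Lou (2023) study other forms of private experimentation.

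Our theorem has no credibility condition. The models are not nested: we assume that capacity per period is commonly known, and our equilibria approximate the target outcome.

We borrow several ideas. Our worst action plays the role of Arieli and Stewart's punishing action, and their sender also discloses her favorite realized signal. The ticket probabilities follow the random consideration rule of Manzini and Mariotti (2014). Dai, Fudenberg and Pei observe that a sender with a known number of experiments can certify that she has used them all, an idea that recalls proof of work (Dwork and Naor 1992). Here exhaustion cannot be certified, the horizon is unbounded, and Theorem 2 shows that known capacity alone is not enough.

Dynamic persuasion with public information is studied by Henry and Ottaviani (2019), Escudé and Sinander (2023), and Koh, Sanguanmoo and Zhong (2024). Kolb and Zhou (2026) study the disclosure of dated evidence.

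Section 2 sets out the game and Section 3 treats CKM's problem. Section 4 states the theorems, Section 5 constructs the equilibria, and Section 6 discusses the assumptions. Longer proofs are in the appendices.

## 2 Model

A sender (she) faces a receiver (he). The state $\theta$ lies in a finite set $\Theta$ and has a full-support prior $p_0$. The receiver chooses an action from a finite set $A$. Both sets have at least two elements. His payoff is $u(a,\theta)$ and hers is $v(a,\theta)$.

**Assumption 1.** Each action is the receiver's unique best reply to some belief.

**Assumption 2.** There is an action $a_0$ with $v(a_0,\theta)<v(a,\theta)$ for all $a\ne a_0$ and all $\theta$. Two actions that give the sender the same payoff in one state do so in every state.

Assumption 1 is generic once actions that are never optimal are deleted. The second sentence of Assumption 2 is also generic, and it holds whenever $v$ is independent of the state. The substantive restriction is the existence of $a_0$. The sender's ranking of the other actions may vary freely with the state.

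**Commitment benchmark.** An *outcome* is a distribution $x$ on $A\times\Theta$ with marginal $p_0$. It is *obedient* if
$$\sum_\theta x(a,\theta)\,[u(a,\theta)-u(a',\theta)]\ge0\quad\text{for all }a\neq a'.$$
It is *strict* if these inequalities are strict and every $x(a,\theta)$ is positive. By KG, the obedient outcomes are exactly those that a committed sender can induce. Her *commitment payoff* is her highest expected payoff among them.

**Feasible experiments.** Time runs in periods $t=1,2,\dots$ of length $\Delta$. A *source* is a nonnegative vector $m=(m^\theta)_{\theta\in\Theta}$. If run for one period in state $\theta$, it yields a Poisson number of *items* with mean $m^\theta$.

Either all coordinates of a source are positive, or exactly one is. In the second case its items are *proofs* of that state. With two states, every nonzero nonnegative vector is a source.

An item displays its date and its *kind* $m/\sum_\theta m^\theta$, which fixes its likelihood ratios. It does not display the scale of its source or anything about other items.

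A source absorbs capacity $K(m)\in[0,\infty]$, where $K(\alpha m)=\alpha K(m)$ for $\alpha>0$. An *experiment* is a finite list of sources whose total capacity is at most $\Delta$. Given the state, outputs are independent across sources and periods. CKM's constraint, for states $L$ and $R$, is the *linear* capacity $K(m)=|m^R-m^L|$. Write
$$\chi(m)=\frac{(\max m-\min m)^2}{\max m}.$$

**Definition 1.** $K$ is *quadratic* if there is $\kappa\ge1$ with two properties. First, $K\ge\chi/\kappa$ for all sources. Second, on the sources with $\min m\ge\frac12\max m$, $K$ is continuous and $K\le\kappa\chi$.

Standard examples are:

- the Shannon information rate $\sum_\theta p_0^\theta m^\theta\log(m^\theta/\bar m)$, where $\bar m=\sum_\theta p_0^\theta m^\theta$;
- the Hellinger rate $\sum_{\theta,\theta'}(\sqrt{m^\theta}-\sqrt{m^{\theta'}})^2$;
- the log-likelihood-ratio cost of Pomatto, Strack and Tamuz (2023), with positive weights.

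Proofs are feasible under the first two. Under any quadratic $K$, capacity $k$ yields at most $\kappa k$ proofs in expectation.

**Dynamic game.** Before period 1 the sender observes a *private signal* about $\theta$. It has finitely many values and a commonly known distribution, and it may be anything from uninformative to fully revealing. Each period has three steps.

1. The sender secretly runs an experiment and sees the output of each source. She pays $c\Delta>0$ per source. *Resting*, that is, running no source, is free.
2. The receiver either acts, which ends the game, or pays $c\Delta$ to listen.
3. If he listens, the sender makes a *report*: she shows any subset of the items that she has collected and not yet shown.

Payoffs are $u$ and $v$ less the costs paid. If the receiver never acts, the sender gets the payoff of some fixed default action, less her costs.

**Solution concept.** We use perfect Bayesian equilibrium. At every feasible public history, the receiver holds a distribution over the sender's private histories that are consistent with it. His belief about the state is the resulting average of her Bayesian posteriors. He updates by Bayes' rule wherever possible, and each player's strategy is optimal at each of that player's histories. In particular, a proof is always believed.

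**Definition 2.** An outcome $x$ is *attainable* if for every $\varepsilon>0$ there are $\bar c,\bar\Delta>0$ with the following property. For all $c\le\bar c$, all $\Delta\le\bar\Delta$ and every private signal, some equilibrium has an outcome within $\varepsilon$ of $x$ and expected costs of at most $\varepsilon$ for each player.

## 3 Illustration: *Persuading the Sender to Work*

Start with CKM's problem. The states are $L$ and $R$, and the receiver wants to match them with actions $\ell$ and $r$. The sender gets 1 from $r$ and 0 from $\ell$. Identify a belief with the probability $p$ of $R$, and write $o(p)=p/(1-p)$.

**Proposition 1.** *In this problem, with linear capacity, every obedient outcome is attainable.*

*Proof.* By Lemma 1 in Appendix A, we may take the outcome to be strict, with posteriors $q_-<p_0<q_+$. Let $o_t=o(p_0)e^{-t\Delta}$, and let $T$ be the first $t$ with $o_t\le o(q_-)$. In period $t\le T$ the receiver asks for one fresh item from the source $(m^L,m^R)=(\mu_t,\mu_t+\Delta)$, where
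$$e^{\mu_t}-1=\frac{1-e^{-\Delta}}{o(q_+)/o_{t-1}-1}.$$
The sender runs this source and shows one item if she can. An item moves the belief to $q_+$, and the receiver takes $r$. An empty report moves the odds to $o_t$, and after $T$ empty reports he takes $\ell$. Other reports are treated as in Appendix A, with $a_0=\ell$. As $\Delta\to0$ the outcome converges to the target, $T\Delta$ stays bounded, and $\mu_t/\Delta$ stays bounded and bounded away from zero.

In each state, the probability that no item ever arrives is bounded away from zero. So an item is worth at least a constant more to the sender than an empty report, and for small $c$ she prefers working to resting. In particular, her continuation payoff is nonnegative.

Any other experiment costs at least as much. Suppose it gives a share $\alpha$ of capacity to the requested source. In state $L$, this only lowers her chance of success. In state $R$, requested items and proofs together have mean at most $\alpha(\mu_t+\Delta)+(1-\alpha)\Delta\le\mu_t+\Delta$. Her strategy is therefore optimal in each state, and hence for any private belief.

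Suppose $j$ periods remain. Listening to the end costs the receiver at most $cj\Delta$. Taking $\ell$ now loses a fixed amount if an item would have arrived, which has probability at least a constant times $j\Delta$. Taking $r$ now loses a fixed amount if none would have arrived, which has probability bounded away from zero. For small $c$ he listens. ∎

This works because a proof is worth no more than the requested item. A third action destroys that property.

**Example 1.** The prior on $R$ is $1/4$. Actions $a_0,a_1,a_2$ give the receiver $(0,0)$, $(-1,1)$ and $(-4,2)$ in states $(L,R)$, so his cutoffs are $1/2$ and $3/4$. They give the sender $0$, $1$ and $5/4$. Her payoff at posterior $p$ is at most $2p$, with equality only for $a_0$ at $p=0$ and $a_1$ at $p=1/2$. Her commitment payoff is thus $1/2$. The unique optimal outcome has $a_1$ for sure in state $R$, and in state $L$ it has $a_1$ with probability $1/3$ and $a_0$ otherwise.

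Credibility fails here: in state $R$ the sender gets 1, while a proof would give her $5/4$. What can stop her from looking for one?

The informal answer is a comparison of orders of magnitude. Diverting a period to the search yields a proof with probability of order $\Delta$. Under quadratic capacity, the same period can instead produce one weak item with probability near one half, and this item moves beliefs by order $\sqrt\Delta$. If the sender's prospects move with those beliefs, diversion loses $\sqrt\Delta$ to gain $\Delta$. Under linear capacity both terms are of order $\Delta$.

## 4 Equilibrium Outcomes

**Theorem 1.** *Suppose Assumptions 1 and 2 hold and $K$ is quadratic. Then every equilibrium outcome is obedient, and every obedient outcome is attainable.*

The first claim is immediate. Listening is costly, so in equilibrium the receiver acts with probability one. His action is optimal given what he has seen, and averaging over histories gives obedience. Section 5 and Appendix C prove the second claim.

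**Corollary 1.** *Under the hypotheses of Theorem 1, the supremum of the sender's equilibrium payoffs converges to her commitment payoff as $(c,\Delta)\to(0,0)$, for every private signal.*

No relation between $c$ and $\Delta$ is required. One can send $\Delta$ to zero first, as in CKM, or send $c$ to zero at a fixed short period length. The next theorem shows that both main hypotheses are needed.

**Theorem 2.** *Suppose the sender knows the state.*

*(a) Let there be two states and two actions, and let the sender's strict ranking of the actions differ across states. Then there are a prior and receiver payoffs such that commitment is strictly valuable, but the receiver takes his no-information action in every equilibrium, for all $K$, $c$ and $\Delta$.*

*(b) In Example 1 with linear capacity, there is $\varepsilon>0$ such that the sender's payoff is at most $1/2-\varepsilon$ in every equilibrium, for all $c$ and $\Delta$.*

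*Proof of (a).* Label the actions so that the sender prefers $r$ in $L$ and $\ell$ in $R$. Let the receiver prefer $r$ when the probability of $R$ exceeds $\hat p$. Choose $\hat p$ so small that the sender strictly prefers $r$ at $\hat p$, and let $p_0<\hat p$. Splitting the prior into $0$ and $\hat p$ is strictly better for her than $\ell$.

In an equilibrium, let $\beta$ be the probability of $r$ if the sender always rests and shows nothing, counting inaction as the default action. This deviation is free and $\beta$ does not depend on the state. Hence $x(r\mid L)\ge\beta\ge x(r\mid R)$. If $r$ were ever taken, the average posterior given $r$ would be at most $p_0<\hat p$, contrary to obedience. ∎

Part (b) is proved in Appendix D.

## 5 Persuasion Dynamics

### 5.1 Modes of Persuasion

The equilibria combine three devices.

**Walks.** In each period the receiver asks for one fresh weak item. His belief takes a step of order $\sqrt\Delta$ along a line segment: up if the item is shown, and down if it is not. The upper end leads to some action $a_1$ and the lower end to $a_0$. The sender wants to move up in every state.

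**Proposition 2.** *Let $K$ be quadratic. Fix $a_1\neq a_0$, a full-support belief $q_+$ at which $a_1$ is uniquely optimal, a compact set $\mathcal Q$ of full-support beliefs at which $a_0$ is uniquely optimal, and $b_0\in(0,1)$. The following holds for all small $\Delta$ and $c$, uniformly in $q_-\in\mathcal Q$.*

*Suppose the receiver believes $p=b_0q_++(1-b_0)q_-$ and is sure that the sender holds no proof. Then there is a continuation equilibrium that ends with $a_1$ at belief $q_+$ or with $a_0$ at belief $q_-$, at expected costs $O(c)$. A sender without a proof behaves in the same way whatever her private history, and in state $\theta$ she earns*
$$W^\theta=v(a_0,\theta)+\frac{b_0q_+^\theta}{p^\theta}\,[v(a_1,\theta)-v(a_0,\theta)]-O(c).$$

Walks cannot separate two actions that the sender ranks differently in different states. For that purpose we use the other two devices.

**Checks.** The receiver asks for a large quota of very weak items. A sender at full capacity almost always meets it, so success reveals almost nothing. The chance of failure rises steeply as soon as she diverts capacity. We design the checks so that failure is news that justifies $a_0$.

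**Tickets.** Items in excess of the quotas stay with the sender. If she accumulates enough of them during a designated window, she can claim the action attached to that window. A sender with no ticket is given a walk with a small chance of success. This gives her something to lose at every check, even when she knows that no ticket will come.

### 5.2 Equilibrium Construction

Fix an obedient outcome $x$. By Lemma 1 we may assume that it is strict. Let $q_a=x(\cdot\mid a)$.

**Directions.** Let $\succ_\theta$ rank the actions by $v(\cdot,\theta)$, with ties broken by a fixed order on $A$. For $a\ne a_0$ put
$$\pi_a^\theta=\frac{x(a\mid\theta)}{1-\sum_{a'\succ_\theta a}x(a'\mid\theta)}\in(0,1).\tag{1}$$
Suppose each $a\neq a_0$ is available independently with probability $\pi_a^\theta$. A telescoping product shows that the $\succ_\theta$-best available action is $a$ with probability $x(a\mid\theta)$, and that none is available with probability $x(a_0\mid\theta)$.

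Let $\Phi$ be the standard normal distribution function, and fix a small $\delta>0$. Choose the following nonconstant vectors in $\mathbb R^\Theta$.

- For each $a\ne a_0$, a *ticket direction* $z_a$ with $|\Phi(z_a^\theta)-\pi_a^\theta|<\delta$ for all $\theta$.
- A *learning direction* $z_\circ$, with coordinates so far apart that one draw from $N(z_\circ^\theta,1)$ identifies $\theta$ with error probability below $\delta$.
- A *check direction* $z_*^\theta=\log(p_0^\theta/q_*^\theta)$, where $q_*\ne p_0$ is a full-support belief at which $a_0$ is uniquely optimal.

**Sources.** For each direction $z$ and each large integer $n$, consider the source
$$m_z^\theta=n+s\sqrt n\,z^\theta .$$
For bounded $s$, $\chi(m_z)=s^2(\max z-\min z)^2(1+o(1))$ as $n\to\infty$. By continuity we can choose $s$ so that $K(m_z)=\Delta$, with $s^2(\max z-\min z)^2$ between $\Delta/(2\kappa)$ and $2\kappa\Delta$.

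Given $\Delta$, restrict $n$ to a subsequence along which each of these numbers $s$ converges. Call the limits $s_z$, and write $s_*$ for that of the check direction. All are of exact order $\sqrt\Delta$.

**Schedule.** The *main phase* consists of one window for the learning direction and one for each ticket direction. The window for $z$ has $T_z=\lceil s_z^{-2}\rceil$ blocks, so the phase lasts $O(1/\Delta)$ periods. Each block has two periods:

- a *work period*, with source $m_z$ and quota $N=\lceil n-2\sqrt n/s_*\rceil$;
- a *check period*, with source $m_{z_*}$ and quota $N_*=\lceil n-\sqrt n/s_*\rceil$.

Only items of the scheduled kind and date count. The sender *holds a ticket* for $a$ if the work periods of the window for $z_a$ yield at least $T_{z_a}n$ items in total.

**The receiver's strategy.** In a work period the *regular* report is empty. In a check period it consists of exactly $N$ items from the block's work period and $N_*$ from its check period. The receiver keeps listening as long as reports are regular.

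At the last check the sender may also present one ticket. She does so by adding work-period items from the window for some $a$, so that exactly $T_{z_a}n$ have been shown from those periods. The receiver then takes $a$.

If she passes the last check without presenting a ticket, they play the walk of Proposition 2. It starts from his current belief, with a fixed $a_1\ne a_0$, $q_+=q_{a_1}$ and a small $b_0$.

Any other report, including an empty report in a check period, is *irregular*. He then takes $a_0$, unless the report contains a proof, in which case he takes an action optimal in the proven state.

**The sender's strategy.** Say that she is *on track* if her reports have been regular, she has missed no quota, and she holds no proof. She then runs only the scheduled source, at full capacity, and makes the regular report. At the last check she presents the ticket that is best under her private belief, if she has any, and breaks ties by the fixed order. Appendix C specifies which items she uses to present it. When she is not on track, she plays a best reply, as described in Appendices A and C.

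## 6 Concluding Discussions

**Order of moves.** Our sender works before she knows whether she will be heard. In CKM, the receiver hears the current experiment before deciding. Suppose instead that he decides to listen before she works. Only histories at which he is supposed to act are affected. If proofs are infeasible, as under the log-likelihood-ratio cost, she gains nothing by working at these histories, and Theorem 1 holds with the same strategies. If proofs are feasible, she may search for one when he lingers, and our argument does not cover that case.

**Other features of the model.** The quotas are finely tuned to a commonly known capacity. A sender with hidden spare capacity could meet them and search as well, which is the force studied by Dai, Fudenberg and Pei (2026). Dates matter because they prevent her from working ahead.

We have excluded evidence that rules out some states without identifying one. We also use the sender's ability to conceal, both to keep her surplus items private and to justify skepticism about unexpected ones. The variant in which experiments are secret but all results are public is therefore a different game.

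**Directions for future research.** Both parts of Theorem 2 concern an informed sender. We do not know what an uninformed sender can achieve without a worst action. Nor do we have a characterization of the equilibrium outcomes under linear capacity beyond CKM's problem.

## Appendix A. Preliminaries

**Lemma 1.** *Under Assumption 1, strict outcomes are dense among obedient outcomes.*

*Proof.* For each $a$, choose a full-support belief $\tilde q_a$ at which $a$ is uniquely optimal. For small $\eta>0$, the vector $p_0-\eta\sum_a\tilde q_a$ is positive. Assign it to an action that is optimal for it, and assign $\eta\tilde q_a$ to each $a$. This outcome is strict, and so is any proper mixture of it with an obedient outcome. ∎

**Lemma 2.** *Let $K$ be linear or quadratic. Take a feasible public history that contains at least one report and no proof. Every full-support belief is induced by some distribution over consistent private histories in which the sender holds no proof.*

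*Proof.* Fix $\theta$. Let the private signal take a value that is possible in $\theta$, and let the shown items come from sources that use at most half of each period's capacity. In period 1, let the sender also run a small positive source whose unique largest coordinate is $\theta$. Suppose that it yields $j$ items, which she hides. As $j\to\infty$, her posterior tends to certainty of $\theta$. The convex hull of these posteriors, over $\theta$ and $j$, contains every full-support belief. ∎

**Ending the game.** In all our equilibria, an irregular report is one that the construction does not ask for. A history is *final* if the receiver is supposed to act there, and every irregular report leads to a final history.

After a proof of $\theta$, he believes $\theta$ and takes a fixed action that is optimal in $\theta$. After any other irregular report he takes $a_0$. If that report has probability zero, he holds a fixed full-support belief at which $a_0$ is optimal, and is sure that the sender has no proof. Lemma 2 permits this.

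At a final history the sender rests. If the receiver listens anyway, she shows a proof if she has one that strictly raises her payoff, and otherwise shows nothing. An empty report leaves his belief and action unchanged, and any other report is irregular.

This behavior is optimal. She rests because she does not expect to be heard, and showing inconclusive items can only lead to $a_0$. He acts at once because he either knows the state or is sure that she has no proof, and so expects to learn nothing.

**A sender who holds a proof.** She knows the state, so she has no use for unrequested sources. She can discard items at random, so full capacity is at least as good as partial capacity. Her problem therefore has finitely many relevant choices at each history. Against the receiver strategies that we use, the length of the game has a geometric tail, uniformly over her strategies. An optimal strategy therefore exists, and she follows one.

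Below we write $B=\max v-\min v$.

## Appendix B. Proof of Proposition 2

Let $p(b)=bq_++(1-b)q_-$. The constants in this appendix do not depend on $\Delta$, $c$ or $q_-$.

**Constructing the walk.** Given a position $b$, an up step $h\le 1-b$ and a down step $d\le b$, define a source $m$ by
$$e^{-m^\theta}=\frac{h}{h+d}\,\frac{p^\theta(b-d)}{p^\theta(b)},\qquad\text{equivalently}\qquad 1-e^{-m^\theta}=\frac{d}{h+d}\,\frac{p^\theta(b+h)}{p^\theta(b)}.$$
Suppose the sender runs $m$ and shows one item whenever she has any. By Bayes' rule, the position moves to $b+h$ after an item and to $b-d$ after an empty report. These are the two regular reports. The receiver takes $a_1$ at position 1 and $a_0$ at position 0.

We must choose the steps so that $K(m)=\Delta$. We have
$$m^\theta=\log(1+d/h)-\log(1-d\zeta^\theta),\qquad \zeta^\theta=(q_+^\theta-q_-^\theta)/p^\theta(b).$$
The vector $\zeta$ is nonzero and has mean zero under $p(b)$. By compactness, it is bounded and $\max\zeta-\min\zeta$ is bounded away from zero. Hence there is $C\ge1$ with the following property. For every $M$, if $\sigma$ is small enough and $h,d\in[\sigma/M,M\sigma]$, then
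$$G/C\le K(m)\le CG,\qquad G=\frac{d^2}{\log(1+d/h)}.\tag{2}$$
Note that $hd\le G\le d(h+d)$. Define $\sigma$ by $\Delta=4C\sigma^2$, and fix $\rho>1$ with $\rho^2/\log(1+\rho^2)>4C^2$.

*Interior positions* are those at distance at least $2\rho\sigma$ from both ends. By (2), $K(m)<\Delta$ at $(h,d)=(\sigma,\sigma)$, and $K(m)>\Delta$ at $(\sigma/\rho,\rho\sigma)$. By continuity we can choose steps in $[\sigma/\rho,\rho\sigma]$ with $hd=\sigma^2$ and $K(m)=\Delta$.

*Edge positions* are those at a distance in $[\rho\sigma,2\rho\sigma)$ from one end. Let the step toward that end equal this distance, and vary the other step from $\sigma/M$ to $M\sigma$. As $M\to\infty$, $G/\sigma^2$ tends uniformly to zero at the first value and to infinity at the second. Fix a large $M\ge2\rho$. By (2), some intermediate value gives $K(m)=\Delta$.

For small $\Delta$, every position reached from $b_0$ is an interior position, an edge position or an end. All steps lie in $[\sigma/M,M\sigma]$, and $h+d\ge\sigma$. Each $m^\theta$ is bounded and bounded away from zero.

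**Duration.** Under the receiver's beliefs the position $b_t$ is a martingale with one-step variance $hd\ge\sigma^2/M^2$. The number $\tau$ of remaining periods therefore satisfies
$$E_b\tau\le M^2b(1-b)/\sigma^2.\tag{3}$$
A step from an edge position ends the walk with probability at least $1/(1+M^2)$. So the expected number of such steps is bounded.

Let $D^\theta(b)$ be the expected remaining duration in state $\theta$. By Bayes' rule,
$$p^\theta(b)D^\theta(b)=E_b\sum_{t<\tau}p^\theta(b_t).$$
Let $F$ be the polynomial with $F''=-2p^\theta$ and $F(0)=F(1)=0$. By Taylor's formula, the expected increment of $F$ is $-\sigma^2p^\theta(b)+O(\sigma^3)$ at interior positions. At edge positions it is $-\sigma^2p^\theta(b)+O(\sigma^2)$. Summing up to $\tau$ and using (3) gives
$$\sigma^2D^\theta(b)=F(b)/p^\theta(b)+O(\sigma).\tag{4}$$

**The sender's incentives.** Her payoff from complying in state $\theta$ is
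$$W^\theta(b)=v(a_0,\theta)+\frac{bq_+^\theta}{p^\theta(b)}\,[v(a_1,\theta)-v(a_0,\theta)]-c\Delta D^\theta(b).$$
The fraction has derivative $q_+^\theta q_-^\theta/p^\theta(b)^2$, which is bounded away from zero. By (4), the last term is $O(c)$, and it differs by $O(c(h+d))$ between $b+h$ and $b-d$. So there is $k>0$ such that, for small $c$,
$$W^\theta(b+h)-W^\theta(b-d)\ge k\sigma.\tag{5}$$
It follows that $W^\theta(b)\ge W^\theta(b-d)$ for small $\Delta$. Repeated down steps lead to position 0, so $W^\theta\ge v(a_0,\theta)$. Thus a sender without a proof should show a requested item when she has one, and should never make an irregular report.

Suppose she gives only a share $\alpha$ of her capacity to the requested kind. She finds a proof with probability at most $\kappa(1-\alpha)\Delta$, and it adds at most $B$ to her payoff. She saves at most $c\Delta$, and only if $\alpha=0$. Since $e^{-\alpha m^\theta}-e^{-m^\theta}\ge(1-\alpha)m^\theta e^{-m^\theta}$, her loss in state $\theta$ is at least
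$$(1-\alpha)\left[m^\theta e^{-m^\theta}k\sigma-(B\kappa+c)\Delta\right].$$
This is nonnegative for small $\Delta$, because $\Delta=4C\sigma^2$.

Whatever she does, she has no requested item with probability bounded away from zero in each period. So the length of the walk has a geometric tail. Iterating the one-period bound shows that no strategy earns more than $W^\theta(b)$ in state $\theta$. Compliance is therefore optimal under every private belief.

**The receiver's incentives.** Any immediate action is strictly suboptimal at $q_+$ or at $q_-$. Acting at position $b$ therefore loses at least a constant times $b(1-b)$, relative to acting at the end. By (3), waiting costs at most $4CM^2c\,b(1-b)$. For small $c$ he waits. ∎

## Appendix C. Proof of Theorem 1

Given $x$ and $\varepsilon$, we first choose $b_0$, then $\delta$, and then $\bar\Delta$ and $\bar c$. For given $\Delta\le\bar\Delta$ and $c\le\bar c$, we finally take $n$ large along the subsequence of Section 5.2. None of these choices depends on the private signal.

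Let $\gamma$ be the smallest positive difference $v(a,\theta)-v(a',\theta)$. Take $b_0$ so small that, for all $p$ in some closed neighborhood of $q_{a_0}$:

- $q_-=(p-b_0q_{a_1})/(1-b_0)$ has full support and makes $a_0$ uniquely optimal;
- $b_0q_{a_1}^\theta/p^\theta\le\gamma/(2B)$ for all $\theta$.

By Proposition 2 there is $g>0$ such that, for small $\Delta$ and $c$, a walk that starts in this neighborhood satisfies
$$v(a_0,\theta)+2g\le W^\theta<v(a,\theta)\qquad\text{for all }a\ne a_0\text{ and all }\theta.\tag{6}$$

### C.1 Completing the Sender's Strategy

**After a missed quota.** Consider a sender who has no proof. If she misses the quota in a check period, she shows nothing.

If she misses it in a work period, she shows nothing in that period. Only a proof found in the following check period can now improve on $a_0$. She chooses which proofs to seek and at what intensities. For each set of targeted states this is a continuous problem on a compact set, so an optimum exists. She shows a proof if she finds one, and otherwise shows nothing. She spends at most $B$, and her payoff in state $\theta$ is at most
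$$v(a_0,\theta)+B\kappa\Delta\le v(a_0,\theta)+g/2\tag{7}$$
for small $\Delta$.

**Presenting a ticket.** The dates on the items of a ticket must not leak information. We use the following result.

*Fact (Efron 1965; Strassen 1965).* Let $X_1,\dots,X_k$ be independent integer-valued variables with log-concave mass functions. Let $\mu_j$ be their joint law given $\sum_iX_i=j$. If $j'\le j$ are both possible totals, there is a coupling of $Y\sim\mu_{j'}$ and $X\sim\mu_j$ with $Y\le X$ coordinatewise.

(For two summands, log-concavity makes each of them stochastically increasing in the total, and the quantile coupling works. The general case follows by induction, since convolution preserves log-concavity.)

Given that all quotas are met, the work-period counts of a window are independent, identically distributed Poisson variables conditioned to be at least $N$. These are log-concave. Their law given the total $j$ is $\mu_j(X)\propto\prod_i1/X_i!$, which does not depend on the state.

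To present a ticket for $a$, the sender uses the coupling to draw $Y\le X$ with law $\mu_{T_{z_a}n}$. She then brings the number of items shown from the $i$th work period up to $Y_i$. Her posterior depends on a window's work-period counts only through their total. Hence $Y$ is independent of the state given her choice of ticket. Every admissible $Y$ has positive probability, and all of them lead to the same posterior.

### C.2 The Outcome

Suppose the scheduled sources are always run. Fix $\Delta$ and let $n\to\infty$. The central limit theorem gives the following limits in state $\theta$.

- A check quota is missed with probability $\phi^\theta=\Phi(-1/s_*-s_*z_*^\theta)$.
- A work quota is missed with probability $\Phi(-2/s_*-s_zz^\theta)$.
- If $X$ is the total of a window's work periods, then $(X-T_zn)/\sqrt{T_zn}$ has law $N(\sqrt{T_z}\,s_zz^\theta,1)$.

Now let $\Delta\to0$. Then $\sqrt{T_z}\,s_z\to1$. Since $\Phi(-y)\sim e^{-y^2/2}/(y\sqrt{2\pi})$ as $y\to\infty$,
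$$\frac{\phi^\theta}{\Phi(-1/s_*)}\to e^{-z_*^\theta}=\frac{q_*^\theta}{p_0^\theta},\qquad \frac{\Phi(-2/s_*-s_zz^\theta)}{\phi^\theta}\to0.\tag{8}$$
There are $O(s_*^{-2})$ blocks, so the probability of ever missing a quota tends to zero.

Equilibrium play coincides with this process until a quota is missed. Tickets are independent given the state, and their probabilities approach $\Phi(z_a^\theta)$.

The learning window provides an estimate of $\theta$ with error probability below $2\delta$. The sender could present the ticket that is best in the estimated state, and her actual choice does at least as well. So her expected loss, relative to presenting the $\succ_\theta$-best ticket, is at most $2B\delta$. By Assumption 2 and the common tie-breaking order, each departure from that ticket loses at least $\gamma$. Departures thus have probability at most $2B\delta/\gamma$.

Identify a last check passed without a ticket with $a_0$. By (1), the joint law of the state and the last report is arbitrarily close to $x$ when $\delta$ and $\Delta$ are small and $n$ is large. In particular, the walk starts in the required neighborhood of $q_{a_0}$. Its starting belief does not depend on the private signal, because the sender presents a ticket whenever she has one.

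The walk changes the outcome by $O(b_0)$. Expected costs are $O(c)$, apart from at most $B$ after a missed quota. So the outcome is within $\varepsilon$ of $x$, and costs are below $\varepsilon$.

### C.3 Verifying the Receiver's Incentives

After a ticket for $a$, his belief is close to $q_a$, so $a$ is optimal. After an empty check report, (8) shows that his belief is close to $q_*$, so $a_0$ is optimal. In both cases, and at the start of the walk, he is sure that the sender holds no proof. This is because, on the equilibrium path, only a sender who missed a quota seeks a proof, and she shows it. Appendix A and Proposition 2 therefore apply.

Every nonfinal history of the main phase has probability close to one in each state. Conditional on it, the eventual outcome is still close to $x$. Since $x$ is strict and uses at least two actions, it gives the receiver strictly more than any constant action does. His remaining cost is $O(c)$, so he prefers to listen.

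### C.4 Verifying the Sender's Incentives

Her strategy is optimal at final histories, in the walk, after a missed quota, and when she holds a proof. We treat on-track histories by backward induction.

**Reports.** A sender who is on track and complies earns at least
$$v(a_0,\theta)+g\tag{9}$$
in every state, whichever available ticket she eventually presents. This follows from (6), because future misses are unlikely and costs are $O(c)$. Regular reports thus beat irregular ones. By (6), any ticket beats the walk, and she chooses among tickets optimally.

**Sensitivity of the quota.** Fix a period with scheduled source $m$ and quota $Q$, and a state $\theta$ that she considers possible. Let $f(\alpha)$ be the probability that a Poisson variable with mean $\alpha m^\theta$ is at least $Q$.

For fixed small $\Delta$, both $m^\theta$ and $Q$ are $n+O(\sqrt n)$, and $f(1)\ge3/4$ for large $n$. By Chebyshev's inequality there is $y$, independent of $n$, with $f(1-y/\sqrt n)\le1/4$. On $[1-y/\sqrt n,1]$, Stirling's formula shows that
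$$f'(\alpha)=m^\theta e^{-\alpha m^\theta}\frac{(\alpha m^\theta)^{Q-1}}{(Q-1)!}$$
is at least a constant times $\sqrt n$. Hence, for all $\alpha\in[0,1]$,
$$f(1)-f(\alpha)\ge\min\{1/2,\;S(1-\alpha)\},\qquad\text{where }S\to\infty\text{ as }n\to\infty.\tag{10}$$

**Experiments.** Consider a deviation in this period, followed by the prescribed strategy. Suppose it uses $k$ sources. Those of the scheduled kind add up to $\alpha m$. The others, which we call *side sources*, absorb at most $(1-\alpha)\Delta$.

The sender can imitate this deviation while running $m$ alone. She retains each item with probability $\alpha$. If the deviation has several sources of the scheduled kind, she attributes the retained items to them at random. For each side source $m_i$, she simulates a Poisson count with mean $\min m_i$. This count is zero for a source of proofs.

If her actual items meet the quota but her retained items do not, she stays on track. In all other cases she acts as the deviator would after the retained and simulated output. This is feasible because the deviator never shows a side item other than a proof.

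The Hellinger affinity of two Poisson laws with means $\lambda$ and $\lambda'$ is $\exp(-\frac12(\sqrt\lambda-\sqrt{\lambda'})^2)$. Also,
$$\sum_i\left(\sqrt{m_i^\theta}-\sqrt{\min m_i}\right)^2\le\sum_i\chi(m_i)\le\kappa(1-\alpha)\Delta .$$
Total variation distance is at most $\sqrt{1-\text{affinity}^2}$. So the true and simulated side outputs are within $\sqrt{\kappa(1-\alpha)\Delta}$ of each other in total variation.

The deviator's expected continuation payoff in state $\theta$, given her output, lies in $[\min v-B,\max v]$. Simulation therefore changes its mean by at most $2B\sqrt{\kappa(1-\alpha)\Delta}$. The imitator stays on track where the deviator would not with probability $f(1)-f(\alpha)$. By (7) and (9), she then gains at least $g/2$. Her advantage in state $\theta$ is thus at least
$$\frac g2\,[f(1)-f(\alpha)]+(k-1)c\Delta-2B\sqrt{\kappa(1-\alpha)\Delta},\tag{11}$$
where the last term is absent if there is no side source.

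We show that (11) is nonnegative. Take $\Delta$ and $c$ so small that $g/4\ge c\Delta+2B\sqrt{\kappa\Delta}$. This settles every case with $f(1)-f(\alpha)\ge1/2$, including $\alpha=0$.

In the remaining cases $\alpha>0$. If there is no side source, then $k\ge1$ and we are done. If there is one, then $k\ge2$. By (10), the first two terms of (11) are then at least
$$\frac g2S(1-\alpha)+c\Delta\ge\sqrt{2gSc\,(1-\alpha)\Delta}.$$
This covers the last term once $n$ is so large that $S\ge2B^2\kappa/(gc)$.

Imitation is therefore at least as good as the deviation in every state. By the induction hypothesis, running $m$ and continuing as prescribed is at least as good as imitation. This proves Theorem 1. ∎

## Appendix D. Proof of Theorem 2(b)

Suppose that the sender's payoff tends to $1/2$ along a sequence of equilibria. Equilibrium outcomes are obedient, so they converge to the unique optimal outcome, and her expected costs tend to zero. Her payoffs in the two states thus satisfy $V^R\to1$ and $V^L\to1/3$.

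Let $\eta=1/100$. Take the equilibrium strategy of type $R$, and modify it so that she rests forever once the next experiment would take her total spending above $\eta$. Call the result $\Sigma$. Let $P$ be the law of play under $\Sigma$ in state $R$, recording outputs only for periods in which the receiver listens. Let $H$ be the event that he takes $a_1$. By Markov's inequality, $P(H)\to1$.

Call a source *favorable* if $m^R>m^L$, and for such a source put $j(m)=(m^R-m^L)^2/m^R$. Let $J$ be the sum of $j(m)$ over the favorable sources that $\Sigma$ runs in periods in which he listens. We consider one deviation for each type. In both, the sender scales down some sources and treats their output as that of the original sources.

*Type $L$* follows $\Sigma$ but scales each source with $m^L>m^R$ by the factor $m^R/m^L$. Every source then has mean $\min\{m^L,m^R\}$ for her.

*Type $R$* follows $\Sigma$ but scales each favorable source so that its mean becomes $m^R-\xi(m^R-m^L)$. This frees capacity $\xi j(m)$. She takes $\xi=1$ as long as the total freed capacity stays at most 1. She then takes the value of $\xi$ that makes the total exactly 1, and $\xi=0$ afterwards. She spends the freed capacity on one extra source of proofs of $R$, and shows a proof as soon as this source yields one.

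Let $P'$ be the law of the play that would result from type $R$'s deviation if she ignored the extra source. Changing a Poisson mean from $\lambda>0$ to $\lambda'$ gives a likelihood ratio with second moment $\exp((\lambda-\lambda')^2/\lambda)$. Here this equals $\exp(\xi^2j(m))\le\exp(\xi j(m))$, and the exponents $\xi j(m)$ sum to at most 1 on every path.

The density martingale of $P'$ with respect to $P$ therefore has second moment at most $e$. By the Cauchy–Schwarz inequality,
$$P'(H^c)\le\sqrt{e\,P(H^c)}\to0 .$$

On the event $\{J\le1\}$ we have $\xi=1$ throughout, so there $P'$ agrees with the law generated by type $L$'s deviation. Hence $V^L\ge P'(H\cap\{J\le1\})-\eta$, which gives
$$\liminf P'(J>1)\ge2/3-\eta .$$

On the event $\{J>1\}$, the extra source yields a proof with conditional probability $1-e^{-1}$, and the receiver then takes $a_2$. Type $R$'s deviation costs at most $2\eta$. Therefore
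$$\liminf V^R\ \ge\ 1+\tfrac14(1-e^{-1})\left(\tfrac23-\eta\right)-2\eta\ >\ 1,$$
which contradicts $V^R\to1$. ∎
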